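\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Rational families of analytic discs]{Rational families of attached analytic discs and the local Morera problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agranovsky asked which families of attached analytic discs test $CR$-functions, and what $CR$-dimension a family forces on the manifold to which it is attached. We study both questions for germs of arbitrary regular real-analytic families. Each disc determines a closed curve in a Grassmannian, its characteristic curve. In $CR$-dimension one, a family tests continuous functions locally if and only if at least one characteristic curve is not rational. In all dimensions we compute the least $CR$-dimension compatible with the germ of a family at a generic disc. As applications, small rigid motions of an analytic Jordan curve test holomorphy exactly when the curve does not bound a quadrature domain, and on a non-algebraic real-analytic convex boundary any open piece of the Globevnik--Stout family of tangent lines tests $CR$-functions.
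\end{abstract}
\maketitle

\section{Introduction}

This article relates three properties of a family of analytic discs attached to a real manifold:
\begin{itemize}
\item every continuous function that extends holomorphically into the discs is a $CR$-function;
\item the family cannot be lifted to a totally real manifold;
\item the first variation of the family along one disc is not a rational function of the disc variable.
\end{itemize}
For germs of regular real-analytic families on manifolds of $CR$-dimension one, we prove that these properties are equivalent. This case includes planar domains and strictly pseudoconvex hypersurfaces in $\C^2$.

\medskip\noindent{\it Motivation.}
The problem of characterizing the families that test $CR$-functions was formulated in general by Agranovsky \cite{A2,A3}. It contains the strip-problem and the Globevnik--Stout conjecture. For continuous functions, positive answers are known for special families: rigid motions of a curve \cite{AV}, circles \cite{G1,T2}, translates of certain curves \cite{G2}, families of complex lines \cite{St,NR,GS1,D,L}, thin discs \cite{T3} and extremal discs \cite{BTZ}. The articles \cite{A1,A2,A3} consider general families. They deal with real-analytic functions and impose global topological conditions.

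Global conditions are needed for the simplest families. The function $1/\bar z$ extends holomorphically from every circle near the unit circle. On the sphere in $\C^2$ it extends into every complex line near the $z$-axis. Globevnik and Stout \cite{GS2} start from the latter example and recover a local theorem by allowing nonlinear perturbations of the disc. We identify the mechanism behind both examples and show that, in $CR$-dimension one, there is no other. The argument has three steps.

\medskip\noindent{\it Step 1. From functions to vector fields.}
Pulled back to the product of the circle and the parameter manifold, a function is annihilated by the vector fields tangent to the fibers of the evaluation map. These equations persist in a thin annulus inside the disc.

\medskip\noindent{\it Step 2. From vector fields to rational curves.}
If the function is not $CR$, its differential and those of the coordinates determine these vector fields. The fields then continue meromorphically to the whole disc. They are real on the circle, so they are rational. For a function that is only continuous, we first have to extend it to complex values of the parameters.

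\medskip\noindent{\it Step 3. From rational curves to functions.}
Conversely, rational vector fields define a holomorphic foliation near a generic closed disc. Its first integrals give functions that extend into all nearby discs and are not $CR$.

\section{Preliminary discussion}

\subsection{Description of the main problem}
Let $\{D_t\}_{t\in M}$ be a family of analytic discs whose boundaries cover a real submanifold $\Lambda\subset\C^n$. For an open set $U\subset M$, let $\Lambda_U$ be the union of the curves $\partial D_t$, $t\in U$. Let $\A(U)$ be the algebra of continuous functions on $\Lambda_U$ that extend holomorphically into each $D_t$, $t\in U$. The family {\it tests $CR$-functions locally} if, for every $U$, all functions in $\A(U)$ are $CR$ in the sense of distributions.

If $f=(f_1,\dots,f_p)$ has real-analytic components in $\A(U)$, the graphs of its extensions are discs attached to the graph of $f$. We call the graph of $f$ a {\it lift} over $U$.

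\medskip\noindent{\bf Problem.}
{\it Decide whether a given family tests $CR$-functions locally, and find the least $CR$-dimension of its lifts near a given disc.}

\medskip
This is the local form of the problems in \cite[Section 2.1]{A2} and \cite{A3}. The discs have fixed size; only the set of parameters is small.

\subsection{Examples}
For Jordan curves in the plane, the characteristic curve records the ratios of the normal velocities in the various parameters.

\medskip\noindent{\bf Example 1.}
For circles, the normal velocities are combinations of $1,\cos\psi,\sin\psi$. Their ratios are rational in $e^{i\psi}$, so no regular family of circles tests holomorphy locally.

\medskip\noindent{\bf Example 2.}
For translates of a noncircular ellipse, the ratio of the two normal velocities has branch points at the foci. Hence arbitrarily small translations of an ellipse test holomorphy of continuous functions.

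\medskip\noindent{\bf Example 3.}
Extremal discs of a strongly convex domain lift holomorphically to the projectivized conormal bundle of the boundary, which is totally real (see \cite{BTZ}). By the reasoning of Step 2, their regular real-analytic families are rational. Thus \cite{T2}, \cite{NR} and \cite{BTZ} all concern families that are exceptional from the local point of view.

\subsection{Comments on the results}
The closest earlier results are those of Dinh \cite{D}, who obtains a case of the Globevnik--Stout conjecture from non-analyticity of the linear sections, and of Globevnik and Stout \cite{GS2}. Here all the geometric data are analytic, the discs are arbitrary, and the condition is necessary as well as sufficient.

The passage to graphs is taken from \cite{A2}, but we use none of the theorems of \cite{A1,A2,A3}. The use of $CR$ extension in auxiliary variables follows \cite{T2,BTZ}. Continuing a real distribution from a circle bundle to a disc bundle, as in Step 3, is a twistor idea; see LeBrun and Mason \cite{LM}. The proof of algebraicity in Theorem 4 is a classical count of jets, of the kind used in \cite{Bo}.

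\subsection{Content of the article}
Section 3 contains definitions and four lemmas. The key theorem is stated in Section 4 and proved in Section 7. Section 5 computes the forced $CR$-dimension. Section 6 treats planar curves, higher $CR$-dimensions and complex lines.

\section{Basic notions and notations}

Let $\Delta$ be the unit disc, $M$ a connected real-analytic manifold of dimension $k$, and $\Lambda\subset\C^n$ a real-analytic submanifold of dimension $d$. Neither manifold is assumed compact. A {\it regular family} is a map
$$\Phi:\overline\Delta\times M\to\C^n,$$
real-analytic in a neighborhood of $\overline\Delta\times M$ and holomorphic in the first variable $\zeta$, such that $\partial_\zeta\Phi\ne0$, each $\Phi(\cdot,t)$ is injective on $S^1$, and $\Phi:S^1\times M\to\Lambda$ is a surjective submersion. All families below are regular.

For $f\in\A(U)$ we write $F$ for the extension of $f\circ\Phi$ that is holomorphic in $\zeta$. By the maximum principle it is continuous on $\overline\Delta\times U$.

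On $S^1$ we have $\zeta=e^{i\psi}$ and $\partial_\psi=i\zeta\partial_\zeta$. We use $\partial_\zeta,\partial_{t_1},\dots,\partial_{t_k}$ to identify the complexified tangent spaces of $S^1\times M$ with $\C^{k+1}$. The $CR$-dimension of $\Lambda$ at $b=\Phi(\zeta,t)$ is
\begin{equation}\label{E:dim}
c_\Lambda(b)=\dim_\C(T_b\Lambda\cap iT_b\Lambda)=d-\rank_\C d\Phi(\zeta,t).
\end{equation}

Let $K(\zeta,t)\subset\C^{k+1}$ be the complexified tangent space to the fiber of $\Phi:S^1\times M\to\Lambda$. Its dimension is
$$r=k+1-d.$$
The real tangent space to the fiber projects injectively onto a subspace $\kappa_t(\zeta)\subset T_tM$. This subspace consists of the variations of $t$ for which the boundary curve continues, to first order, to pass through $\Phi(\zeta,t)$.

\begin{Definition}
The map $\kappa_t:S^1\to Gr_r(T_tM)$ is the {\bf characteristic curve} of the disc $D_t$. It is {\bf rational} if the ratios of its Pl\"ucker coordinates are rational functions of $\zeta$. It is {\bf spanning} if the spaces $\kappa_t(\zeta)$, $\zeta\in S^1$, span $T_tM$. The family is {\bf rational} if every $\kappa_t$ is rational, and {\bf irrational} otherwise.
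\end{Definition}

The curve $K(\cdot,t)$ continues holomorphically to a neighborhood of $S^1$.

\begin{Definition}
The {\bf defect} $\eps(t)$ is the least $j\geq0$ for which there is a holomorphic map $E:\Delta\to Gr_{r+j}(\C^{k+1})$ with $K(\zeta,t)\subset E(\zeta)$ for all $\zeta\in\Delta$ near $S^1$.
\end{Definition}

These notions depend only on the first variation of the family along one disc.

\subsection{Complexification}
Take coordinates centered at a point of $M$, a small polydisc $P\subset\C^k$, and a thin annulus $A=\{\rho_0<|\zeta|<1/\rho_0\}$. Put $P_\R=P\cap\R^k$ and $A^-=A\cap\Delta$. Then $\Phi$ is holomorphic on $(\Delta\cup A)\times P$. On $A\times P$ define
$$\Phi^*(\zeta,t)=\overline{\Phi(1/\bar\zeta,\bar t)},\qquad \Psi=(\Phi,\Phi^*).$$
On $S^1\times P_\R$, which is a uniqueness set, we have $\Psi=(\Phi,\overline\Phi)$. So $\Psi$ has constant rank $d$ if $A$ and $P$ are small, and $K=\ker d\Psi$ is a holomorphic involutive bundle on $A\times P$.

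Almost every $d$-dimensional subspace of $\C^{k+1}$ is complementary to $K(\zeta,0)$ for all $\zeta\in S^1$. After shrinking $A$ and $P$, the bundle $K$ therefore has a frame
\begin{equation}\label{E:frame}
X_i=e_i+\sum_{j>r}a_{ij}(\zeta,t)e_j,\qquad i=1,\dots,r,
\end{equation}
where $e_1,\dots,e_{k+1}$ is a constant basis and the $a_{ij}$ are holomorphic on $A\times P$.

If $\Lambda$ has constant $CR$-dimension $q$, then in the same way $N=\ker d\Phi$ is a bundle of rank $r+q$ with a holomorphic frame on $A\times P$. On $S^1\times P_\R$ it is the preimage of $T^{0,1}\Lambda$.

\begin{Lemma}\label{L:eq}
Let $f\in\A(P_\R)$. Then $X_iF=0$ on $A^-\times P_\R$ in the sense of distributions. Suppose that $\Lambda$ has constant $CR$-dimension, and let $A'\subset A^-$ be open and nonempty. If $YF=0$ on $A'\times P_\R$ for all $Y$ in a holomorphic frame of $N$, then $f$ is a $CR$-function.
\end{Lemma}

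\begin{proof}
Let $Y$ be any holomorphic vector field on $A\times P$ and let $\varphi\in C_0^\infty(P_\R)$. The function $h(\zeta)=\int (YF)\varphi\,dt$, defined by integration by parts, is holomorphic in $A^-$. Compute its Laurent coefficients on $|\zeta|=\rho$, replace $\partial_\zeta$ by $(i\zeta)^{-1}\partial_\psi$, integrate by parts in $\psi$, and let $\rho\to1$. They turn out to be the Fourier coefficients of the distribution $\int Y(f\circ\Phi)\varphi\,dt$ on $S^1$.

Thus $YF=0$ on $A'\times P_\R$ if and only if $Y(f\circ\Phi)=0$ on $S^1\times P_\R$. Both assertions follow because $\Phi$ is a submersion there.
\end{proof}

The next lemma is Kronecker's criterion with parameters.

\begin{Lemma}\label{L:Kr}
Let $a:A\times P\to\C^p$ be holomorphic. The set $R(a)$ of those $t\in P$ for which $a(\cdot,t)$ extends meromorphically to $\Delta$ is a countable union of closed analytic subsets of $P$.

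If $R(a)=P$, there is a polynomial $Q(\zeta,t)$ in $\zeta$, with coefficients holomorphic in $P$, such that $Qa$ extends holomorphically to $(\Delta\cup A)\times P$. For $t$ outside a proper analytic subset, $Q(\cdot,t)$ has no zeros in $A$.
\end{Lemma}

\begin{proof}
It suffices to take $p=1$. Let $c_m(t)$ be the Laurent coefficient of $\zeta^{-m}$. Some nonzero polynomial of degree at most $e$, multiplied by $a(\cdot,t)$, extends holomorphically to $\Delta$ exactly when
$$\rank\,(c_{m+j}(t))_{m\geq1,\ 0\leq j\leq e}\leq e .$$
This condition defines an analytic set $R_e$, and $R(a)=\bigcup_e R_e$.

If $R(a)=P$, Baire's theorem gives a least $e$ with $R_e=P$. Some minor of order $e$ in the first $e$ columns is not identically zero. Cramer's rule gives $Q$ with this minor as leading coefficient. Where the minor is nonzero, $Q(\cdot,t)$ has the least possible degree. Its zeros are then poles of $a(\cdot,t)$ and lie outside $A$.
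\end{proof}

From now on $R\subset P$ denotes the set $R((a_{ij}))$ of the frame \eqref{E:frame}.

\begin{Lemma}\label{L:dich}
For $t\in P_\R$, the following are equivalent: $t\in R$; $\eps(t)=0$; $\kappa_t$ is rational. If the family is rational, then $R=P$. If it is irrational, then $\kappa_t$ is not rational for a dense set of $t\in M$.
\end{Lemma}

\begin{proof}
The first two conditions both say that $K(\cdot,t)$ continues meromorphically to $\Delta$. In that case the ratios of the Pl\"ucker coordinates of $\kappa_t$ are meromorphic in $\overline\Delta$ and real on $S^1$. By reflection they are rational.

Conversely, choose $j$ with $\partial_\zeta\Phi_j(\cdot,t)\not\equiv0$. Then $K(\zeta,t)$ is spanned by the vectors $v-(\partial_v\Phi_j/\partial_\zeta\Phi_j)\partial_\zeta$ with $v\in\kappa_t(\zeta)$. So it continues meromorphically if $\kappa_t$ is rational.

By Lemma \ref{L:Kr}, either $R=P$ or $R\cap P_\R$ is meager in $P_\R$. Since $M$ is connected, the same alternative holds in every chart.
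\end{proof}

\begin{Lemma}\label{L:spec}
Let $\Theta\not\equiv0$ be a pointwise decomposable $p$-form in $d\zeta,dt_1,\dots,dt_k$, with coefficients real-analytic on $\Delta\times P_\R$ and holomorphic in $\zeta$. If its contractions with all $X_i$ vanish on $A^-\times P_\R$, then $\eps(t)\leq d-p$ for every $t\in P_\R$.
\end{Lemma}

\begin{proof}
Choose $v\in\R^k$ so that $\Theta(\zeta,t+sv)\not\equiv0$ for small real $s$. Let $\Theta_0(\zeta)$ be the first Taylor coefficient in $s$ that is not identically zero. It is holomorphic in $\Delta$, decomposable, and annihilated by the $X_i(\cdot,t)$ on $A^-$. Its kernel extends across the isolated zeros of $\Theta_0$ as a holomorphic curve of subspaces of dimension $k+1-p=r+d-p$.
\end{proof}

\section{The key theorem. The rationality criterion}

\begin{theorem}\label{T:1}
Let $\Phi$ be a regular real-analytic family of discs attached to a real-analytic manifold $\Lambda$ of constant $CR$-dimension one.

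\noindent
1. If $\kappa_t$ is not rational for at least one $t\in M$, then for every open set $U\subset M$ all functions in $\A(U)$ are $CR$-functions.

\noindent
2. If every $\kappa_t$ is rational, then each point of an open dense subset of $M$ has a neighborhood $U$ such that $\A(U)$ contains a real-analytic function that is not $CR$.

Thus the family tests $CR$-functions locally if and only if it is irrational.
\end{theorem}

There is no assumption on the codimension or the Levi form of $\Lambda$, on the number of parameters, or on the topology of the family.

\section{Lower bounds for $CR$-dimensions}

In this section the $CR$-dimension of $\Lambda$ need not be constant.

\subsection{The meromorphic envelope}
Fix $t_0\in M$. Let $\mathbb F$ and $\mathbb G$ be the fields of fractions of the rings of holomorphic germs along $\overline\Delta\times\{t_0\}$ and $S^1\times\{t_0\}$, respectively, in $\C^{k+1}$. Then $\mathbb F\subset\mathbb G$, and we regard elements of $\mathbb F^{k+1}$ as vector fields.

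Consider the $\mathbb F$-subspaces of $\mathbb F^{k+1}$ that are closed under Lie brackets and whose $\mathbb G$-span contains $X_1,\dots,X_r$. Extension of scalars commutes with intersection, so there is a smallest such subspace $\mathcal E(t_0)$. We call it the {\it meromorphic envelope} of $K$ and put
$$\delta(t_0)=\dim_{\mathbb F}\mathcal E(t_0)-r .$$
This number depends only on the fibers of $\Phi:S^1\times M\to\Lambda$. In particular, it is the same for all lifts.

\begin{theorem}\label{T:2}
Let $\Phi$ be a regular real-analytic family attached to $\Lambda$.

\noindent
1. For each $t_0\in M$, the $CR$-dimension of $\Lambda$ is everywhere at least $\delta(t_0)$. The same holds for every lift over a connected neighborhood of $t_0$. Moreover, $\delta(t_0)\geq\eps(t_0)$.

\noindent
2. For $t_0$ in an open dense subset of $M$, some lift over a neighborhood of $t_0$ has constant $CR$-dimension exactly $\delta(t_0)$.

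\noindent
3. We have $\delta(t_0)=0$ if and only if the family is rational.
\end{theorem}

\begin{proof}
1. The kernel of $d\Phi$ in $\mathbb F^{k+1}$ is closed under brackets, and its $\mathbb G$-span contains the $X_i$. It therefore contains $\mathcal E(t_0)$. Hence $\rank_\C d\Phi\leq d-\delta(t_0)$ near the disc, and by analyticity everywhere. Now use \eqref{E:dim}.

For a lift, $f\circ\Phi$ is holomorphic near $S^1\times\{t_0\}$, and its negative Laurent coefficients vanish for real, hence for all, $t$. So $(\Phi,F)$ is a regular family with the same $K$, and the same bound applies.

Finally, take a basis of holomorphic forms for the annihilator of $\mathcal E(t_0)$. Lemma \ref{L:spec}, applied to their exterior product, gives $\eps(t_0)\leq\delta(t_0)$.

\smallskip
2. Choose a basis of $\mathcal E(t_1)$ consisting of vector fields holomorphic on $(\Delta\cup A)\times P$, where $P$ is centered at $t_1$. The conditions on brackets and on the $X_i$ are expressed by the vanishing of minors. They remain true along nearby discs, so
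\begin{equation}\label{E:usc}
\delta(t)\leq\delta(t_1)\qquad(t\in P_\R).
\end{equation}
Given a nonempty open subset of $M$, choose $t_1$ to minimize $\delta$ on it. Then $\delta$ is constant near $t_1$. Write $e=r+\delta$ and $p=d-\delta$, so that $e+p=k+1$.

Divide the Pl\"ucker coordinates of the basis by their greatest common divisor; this is possible on a polydisc. Their common zero set $\Sigma$ then has complex dimension at most $k-1$. Off $\Sigma$ they define a holomorphic involutive bundle $E$ of rank $e$. By continuity, $E\subset\ker d\Phi$, and $K\subset E$ over $A$.

The projection of $\Sigma$ to $P$ is a countable union of complex submanifolds of dimension less than $k$. It meets $P_\R$ in a set of measure zero. Choose $t_0\in P_\R$ outside this set and close to $t_1$. Then $E$ is a bundle near the whole of $\overline\Delta\times\{t_0\}$, and $\partial_\zeta\notin E$ because $\partial_\zeta\Phi\neq0$.

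Choose a holomorphic frame $Y_1,\dots,Y_e$ of $E$ near this disc. Complete $\partial_\zeta,Y_1,\dots,Y_e$ to a basis along the disc by holomorphic vectors $v_1(\zeta),\dots,v_{p-1}(\zeta)$. The map
$$H(\zeta,s,\tau)=\exp(\tau_1Y_1)\cdots\exp(\tau_eY_e)\Big((\zeta,t_0)+\sum_j s_jv_j(\zeta)\Big)$$
is injective and locally biholomorphic along the compact set $\overline\Delta\times\{0\}\times\{0\}$. It is therefore biholomorphic near that set. Let $G$ be the $(\zeta,s)$-component of $H^{-1}$. By the Frobenius theorem, $G$ is a holomorphic submersion to $\C^p$ with $\ker dG=E$.

Since $K\subset E$, the map $G$ is locally constant on the fibers of $\Phi|_{S^1\times U}$. For a small neighborhood $U$ of $t_0$ it is constant on them. Otherwise there would be pairs of points with equal values of $\Phi$ and different values of $G$, converging to points of $S^1\times\{t_0\}$. The two limits coincide because $\Phi(\cdot,t_0)$ is injective on $S^1$. This is impossible in a submersion chart with connected fibers.

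Hence $G=f\circ\Phi$ on $S^1\times U$, where $f$ has real-analytic components in $\A(U)$. The map $(\Phi,G)$ has constant rank $p$. By \eqref{E:dim}, the graph of $f$ has $CR$-dimension $d-p=\delta$. The same lift serves all parameters near $t_0$, which proves assertion 2.

\smallskip
3. If the family is rational, Lemmas \ref{L:Kr} and \ref{L:dich} give $a_{ij}\in\mathbb F$. Since $K$ is involutive, the $X_i$ span $\mathcal E(t_0)$, and $\delta(t_0)=0$. Conversely, if $\delta(t_0)=0$, then \eqref{E:usc} and assertion 1 give $\eps=0$ near $t_0$. By Lemma \ref{L:dich} the family is rational.
\end{proof}

\subsection{Complex submanifolds and their boundaries}

\begin{Corollary}
Let $\Lambda\subset\C^n$ be a connected real-analytic submanifold, some open subset of which carries an irrational regular family. If $\dim\Lambda=2$, then $\Lambda$ is a complex curve. If $\Lambda$ is closed, oriented and three-dimensional, then it bounds a holomorphic $2$-chain.
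\end{Corollary}

\begin{proof}
By Theorem \ref{T:2}, the $CR$-dimension is positive on an open set. This is an analytic condition, so it holds everywhere. In dimension three, $\Lambda$ is then maximally complex, and compact oriented maximally complex manifolds of dimension at least three bound holomorphic chains \cite{HL}.
\end{proof}

\section{Morera theorems for $CR$-functions}

\subsection{Curves in the plane}
Let $\Phi(\cdot,t)$ be conformal maps onto Jordan domains $D_t\subset\C$. Up to a common positive factor, the normal velocities of the boundary are
$$v_j=\re\frac{\partial_{t_j}\Phi}{\zeta\,\partial_\zeta\Phi},\qquad j=1,\dots,k .$$
The family is regular when the $v_j$ have no common zero, and $\kappa_t(\zeta)$ is the kernel of $\sum v_j\,dt_j$. Theorem \ref{T:1} takes the following form.

\begin{Corollary}\label{C:plane}
A regular real-analytic family of Jordan curves tests holomorphy of continuous functions locally if and only if, for some $t$, the map $\zeta\mapsto[v_1:\dots:v_k]$ is not rational.
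\end{Corollary}

The Schwarz function of an analytic Jordan curve $\gamma=\partial D$ is the holomorphic function $S$ near $\gamma$ with $S(z)=\bar z$ on $\gamma$. The domain $D$ is a {\it quadrature domain} if $S$ extends meromorphically to $D$. Equivalently, its Riemann map is rational \cite{AS}. The next corollary decides when the theorem of Agranovsky and Val'sky \cite{AV} holds for small motions.

\begin{Corollary}
Let $\gamma=\partial D$ be a real-analytic Jordan curve. Its rigid motions test holomorphy locally if and only if $D$ is not a quadrature domain. Its translates $\gamma+b$, $b\in\C$, do so if and only if $S'$ does not extend meromorphically to $D$.
\end{Corollary}

\begin{proof}
If $\nu$ is the unit normal, then $\bar\nu/\nu=-S'$. Over $\C$, the normal velocities of the translations span the same space as $\nu$ and $\bar\nu$. Rotations add $z\bar\nu-\bar z\nu$. Division by $\nu$ gives $1$, $-S'$ and $-zS'-S$. Ratios of normal velocities are real on $\gamma$, so they are rational in $\zeta$ exactly when they extend meromorphically to $D$. Apply Corollary \ref{C:plane}.
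\end{proof}

\subsection{Arbitrary $CR$-dimensions}
By Theorem \ref{T:2}, the defect of a disc never exceeds the $CR$-dimension. Equality at one disc gives a Morera theorem.

\begin{theorem}\label{T:3}
Let $\Lambda$ have constant $CR$-dimension $q$, and suppose that every $\kappa_t$ is spanning. Then $F$ is real-analytic on $\Delta\times M$ for each $f\in\A(M)$. If in addition $\eps(t_0)=q$ for one $t_0\in M$, then every $f\in\A(M)$ is a $CR$-function.
\end{theorem}

\begin{proof}
We use two standard facts about the analytic wave front set. First, for a solution of a homogeneous equation with real-analytic coefficients, it lies in the characteristic set \cite[Theorem 8.6.1]{H}. Since $\partial_{\bar\zeta}F=0$, all covectors in $WF_a(F)$ have the form $(\zeta,t;0,\eta)$. Second, analytic singularities of a distribution holomorphic in $\zeta$ propagate along the $\zeta$-discs: if such a covector belongs to $WF_a(F)$ for one $\zeta\in\Delta$, it does so for every $\zeta\in\Delta$ \cite{SKK,HT}.

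Suppose that $(\zeta,t;0,\eta)\in WF_a(F)$. By these facts and Lemma \ref{L:eq}, the covector $\eta$ annihilates the $t$-components of the $X_i(\cdot,t)$ on $A^-$, hence on $S^1$. As $\kappa_t$ is spanning, $\eta=0$. So $WF_a(F)$ is empty and $F$ is real-analytic.

Consider the forms $dF\wedge d\Phi_{j_1}\wedge\dots\wedge d\Phi_{j_{d-q}}$ on the connected manifold $\Delta\times M$. If one of them is not identically zero, Lemma \ref{L:spec} gives $\eps(t_0)\leq q-1$. Hence they all vanish, and $N$ annihilates $F$ over $A^-$. Lemma \ref{L:eq} completes the proof.
\end{proof}

\subsection{Families of complex lines}

\begin{theorem}\label{T:4}
Let $\Lambda$ be a real-analytic hypersurface in $\C^n$, $n\geq2$. Let $M$ be a connected real-analytic real hypersurface in the manifold of complex lines. Suppose that each line $t\in M$ meets $\Lambda$ transversally along the boundary of a Jordan domain $D_t$, and that the $D_t$ form a regular family.

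\noindent
1. The family tests $CR$-functions locally if and only if at least one $D_t$ is not a quadrature domain.

\noindent
2. If all the $D_t$ are quadrature domains, then $\Lambda$ lies in a real algebraic hypersurface.
\end{theorem}

\begin{proof}
Locally the lines are $w=az+b$, with $z\in\C$ and $w,a,b\in\C^{n-1}$, and $M$ has a real defining function $\sigma(a,b)$. We use $z$ in place of $\zeta$; this changes neither the defect nor the spaces $\kappa_t$. Put
$$\theta=z\,da+db,\qquad g(z)=\sigma_a-z\sigma_b .$$
Then $dw=a\,dz+\theta$. On $S^1\times M$, transversality shows that $d\bar z$ is a linear combination of $dz$ and the components of $\theta,\bar\theta$. Thus $K$ is given by
\begin{equation}\label{E:lines}
dz=0,\qquad z\,da+db=0,\qquad S(z)\,d\bar a+d\bar b=0,\qquad d\sigma=0,
\end{equation}
where $S$ is the Schwarz function of $\partial D_t$. In particular,
$$\kappa_t(z)=\{(v,-zv):v\in\C^{n-1},\ \re(g(z)\cdot v)=0\}.$$
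Since $r=2n-3$, regularity means that $g\neq0$ on $\partial D_t$.

Every $\kappa_t$ is spanning. Indeed, suppose that a real covector $2\re(\eta_a\cdot da+\eta_b\cdot db)$ annihilates all $\kappa_t(z)$. Then $\eta_a-z\eta_b=c(z)g(z)$ on $\partial D_t$, with $c$ real and continuous. The function $c$ is fractional linear. It cannot be injective on a closed curve that it maps into $\R$, so it is constant. The covector is therefore a multiple of $d\sigma$.

\smallskip
1. If $D_t$ is a quadrature domain, \eqref{E:lines} gives $\eps(t)=0$. If this holds for all $t$, Theorem \ref{T:2} provides a totally real lift. At least one of the functions defining it is not $CR$.

Suppose that $D_t$ is not a quadrature domain. Let $E$ be a holomorphic curve of subspaces on $D_t$ that contains $K$ near the boundary. Let $\alpha$ be a holomorphic section of its annihilator, extended linearly from $T_tM$ to the whole $(a,b)$-space. Near the boundary,
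$$\alpha=h\,dz+p\cdot\theta+p^*\cdot(S\,d\bar a+d\bar b)+c\,d\sigma$$
with holomorphic coefficients. Evaluation on $\partial_{a_j}-z\partial_{b_j}$ gives $cg_j$, so $c$ is meromorphic in $D_t$. The coefficients of $d\bar b$ and $d\bar a$ in $\alpha-c\,d\sigma$ now show that $p^*$ and $Sp^*$ are meromorphic in $D_t$. As $S$ is not, $p^*=0$.

The annihilator of $E$ thus has rank at most $n$, and $\eps(t)=n-1$. In particular the family is irrational, and by Lemma \ref{L:dich} such $t$ are dense. Theorem \ref{T:3} applies to each component of each open set $U\subset M$.

\smallskip
2. By hypothesis, $\Phi^*(\cdot,t)$ is meromorphic in $\Delta$ for all real $t$, so $R(\Phi^*)=P$. Let $Q$ be the polynomial given by Lemma \ref{L:Kr}. Since $\Phi^*$ is bounded and holomorphic outside the unit disc, $Q\Phi^*$ is a polynomial in $\zeta$. Multiply $Q$ by its reflected polynomial. We obtain $Q_1$ such that $Q_1$ and $Q_1\Psi$ are polynomials in $\zeta$, of degree at most $e$, say. Choose a small open set $U\subset P_\R$ with $Q_1\neq0$ on $S^1\times U$, and a point $t_0\in U$.

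Let $\pi$ be a polynomial of degree at most $s$ in the coordinates of $\C^n$ and their conjugates. Then $Q_1^s\cdot(\pi\circ\Psi)$ is a polynomial in $\zeta$ of degree at most $es$. Let $o(t)$ be the least order of vanishing of its coefficients at $t$. Because $\Phi$ is a submersion, the order of $\pi|_\Lambda$ at any point of $\partial D_t$ lies between $o(t)$ and $o(t)+es$. Consequently, for $t,t'\in U$,
\begin{equation}\label{E:chain}
\partial D_t\cap\partial D_{t'}\neq\emptyset\quad\Longrightarrow\quad o(t')\geq o(t)-es .
\end{equation}

Since $\kappa_{t_0}$ is spanning, there are points $\zeta_1,\dots,\zeta_k\in S^1$ and real local sections $V_j$ of $K$ such that the vectors $V_j(\zeta_j,t_0)$ project to a basis of $T_{t_0}M$. Let $\phi_j^\tau(t)$ be the $M$-component of $\exp(\tau V_j)(\zeta_j,t)$. The boundary curves with parameters $t$ and $\phi^\tau_j(t)$ intersect. The points $\phi_k^{\tau_k}\circ\dots\circ\phi_1^{\tau_1}(t_0)$ fill a neighborhood of $t_0$.

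Suppose that $\pi|_\Lambda$ vanishes at $\Phi(1,t_0)$ to order greater than $(k+1)es$. Then $o(t_0)>kes$, and $k$ applications of \eqref{E:chain} give $o>0$ near $t_0$. So $\pi$ vanishes on an open subset of $\Lambda$, hence on $\Lambda$. The supposition imposes $O(s^{2n-1})$ linear conditions on a space of dimension $\binom{s+2n}{2n}$. For large $s$, some nonzero $\pi$ satisfies them.
\end{proof}

\begin{Corollary}[A local Globevnik--Stout theorem]
Let $D'\Subset D\subset\C^n$, $n\geq 2$, be bounded convex domains with real-analytic boundaries, with $D'$ strongly convex. Suppose that $\partial D$ lies in no real algebraic hypersurface. Let $U$ be any open subset of the manifold of complex lines tangent to $\partial D'$. A continuous function on $\partial D$ that extends holomorphically into $\ell\cap D$ for all $\ell\in U$ is a $CR$-function on $\bigcup_{\ell\in U}(\ell\cap\partial D)$.
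\end{Corollary}

\begin{proof}
Let $\varrho$ be a local real-analytic defining function of $D'$. The tangent lines are defined by $\sigma(a,b)=\min_z\varrho(z,az+b)=0$, the minimum being taken near the point of tangency $z_0$. Here $g(z)=(z_0-z)\varrho_w$, which does not vanish on $\partial D$.

The sections of $D$ are transversal, and their boundaries form a real-analytic family of analytic Jordan curves. Their normalized Riemann maps depend real-analytically on the parameters, up to the boundary. So small pieces of $U$ are regular families. No open part of $\partial D$ lies in an algebraic hypersurface, and Theorem \ref{T:4} applies.
\end{proof}

\section{Proof of Theorem 1}

Assertion 2 follows from Theorem \ref{T:2}. A rational family has a totally real lift near a generic disc, whereas the graph of a $CR$-map over $\Lambda$ has $CR$-dimension one.

We prove assertion 1. By Lemma \ref{L:dich}, the parameters with non-rational characteristic curve are dense. We may therefore work in one chart, with $f\in\A(P_\R)$. Since $\kappa_t$ need not be spanning, we cannot use Theorem \ref{T:3}. Instead we extend $F$ to wedges in suitable complex slices of the parameter space.

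\subsection{The slices}
On the real manifold $Z=A^-\times P_\R$, let $\mathcal V$ be the complex bundle spanned by $X_1,\dots,X_r$ and $\partial_{\bar\zeta}$. It is the annihilator of $d\Psi$ in the complexified tangent bundle of $Z$. By Lemma \ref{L:eq} it annihilates $F$. Let $\mathfrak g$ be the Lie algebra generated by the real and imaginary parts of these vector fields.

There is a real-analytic function $\beta\not\equiv0$ on $Z$, a product of two minors, such that the real rank of $\Psi|_Z$ and the pointwise dimension of $\mathfrak g$ are both maximal where $\beta\neq0$. Fix $\zeta_1\in A^-$ with $\beta(\zeta_1,\cdot)\not\equiv0$. Fix $\rho_1$ with $\rho_0<\rho_1<|\zeta_1|$, and put
$$\Delta'=\{|\zeta|<\rho_1\},\qquad A'=A\cap\Delta'.$$

Let $\beta(\zeta_1,t_1)\neq0$. Near $(\zeta_1,t_1)$ the algebra $\mathfrak g$ defines a real-analytic foliation, of codimension $m\geq0$, say. Its leaves contain the $\zeta$-directions. So there are real-analytic coordinates
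$$t=(x,u)\in\R^l\times\R^m,\qquad l=k-m,$$
on a small box $V$ around $t_1$, in which the leaves are the slices $u=c$. We complexify these coordinates on a polydisc with real part $V$. By the identity theorem, $X_iu=0$ for all $\zeta\in A$ and all $t$ in this polydisc.

The restriction of $F$ to each slice is annihilated by $\mathcal V$. Indeed, the pairing that defines $X_iF$ on the slice is continuous in $c$, and its integral against any test function of $c$ is zero.

\subsection{Extension to a wedge}

\begin{Lemma}\label{L:wedge}
For each $(x_1,c)\in V$ there are $\eta>0$ and a nonempty open convex cone $\Gamma\subset\R^l$ with the following property. Put
$$\mathcal W=\{x+iy:\ |x-x_1|<\eta,\ y\in\Gamma,\ |y|<\eta\}.$$
Then $F(\zeta,x,c)$ is the continuous boundary value of a function $\widetilde F$ holomorphic on $\Delta'\times\mathcal W$, and $X_i\widetilde F=0$ on $A'\times\mathcal W$.
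\end{Lemma}

\begin{proof}
We suppress $c$ and take $x_1=0$.

We first extend $F$ for $\zeta$ near $\zeta_1$. On the complex slice, $\Psi$ has kernel $K$ and rank $d'=d-m$. Near $(\zeta_1,0)$ choose $d'$ components of $\Psi$ that form a submersion $\Psi'$ to $\C^{d'}$. On the real slice, $\Psi'$ has the same real kernel as $\Psi|_Z$, so it has constant real rank. Its local image is a real-analytic submanifold $W\subset\C^{d'}$.

The manifold $W$ is generic, because the real slice is generic in the complex one. The preimage of $T^{0,1}W$ is $\mathcal V$. Since $\mathfrak g$ spans the tangent space of the real slice, the complex tangent fields of $W$ and their brackets span $TW$. Thus $W$ has finite type. The fibers of $\Psi'$ in the real slice are tangent to $\mathcal V$, so locally $F=g\circ\Psi'$ with $g$ a continuous $CR$-function on $W$.

By Tumanov's theorem \cite{T1}, a continuous $CR$-function on a generic manifold of finite type extends holomorphically to a local wedge, continuously up to the edge. (If $W$ is open, $g$ is already holomorphic.) Write the wedge as $\{\varrho\in\Gamma_0\}$, where $\varrho$ is a vector of defining functions of $W$ and $\Gamma_0$ is an open cone. The submersion $\varrho\circ\Psi'$ vanishes for $y=0$. It therefore equals $L(\zeta,x,y)y$, with $L$ surjective at $(\zeta_1,0,0)$. For a suitable open convex cone $\Gamma$, this gives an extension of $F$ to the points $(\zeta,x+iy)$ with $\zeta$ near $\zeta_1$ and with $x$ and $y\in\Gamma$ small.

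Next we propagate the extension along the disc. Take a cutoff function $\chi$ with small support, equal to $1$ near $0$. Define holomorphic functions on $\Delta\times\C^l$ by
$$F_\nu(\zeta,w)=(\nu/\pi)^{l/2}\int_{\R^l}\chi(s)F(\zeta,s)\,e^{-\nu\sum_j(w_j-s_j)^2}ds .$$
They converge uniformly to $F$ for $|\zeta|\leq|\zeta_1|$ and small real $w$.

They also converge uniformly for $\zeta$ in a short arc $I$ of the circle $|\zeta|=|\zeta_1|$ around $\zeta_1$ and for small $w=x+iy$ with $y\in\Gamma$. To see this, move the contour to $s+i\chi_1(s)y$. Here $0\leq\chi_1\leq1$, the function $\chi_1$ equals $1$ near $0$, and $\chi=1$ on its support. Where $\chi_1=1$ the kernel is the real Gaussian. Elsewhere it is exponentially small.

Let $h$ be holomorphic in $|\zeta|<|\zeta_1|$ and continuous in the closed disc. Choose it so that the boundary values of $\re h$ are nonnegative, supported in $I$, and not identically zero. For small real $x$ and small $y\in\Gamma\cup\{0\}$, the disc
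$$\zeta\mapsto(\zeta,\,x+ih(\zeta)y)$$
has its boundary in the union of the two sets of uniform convergence. By the maximum principle, the $F_\nu$ converge uniformly on the union of these discs.

On $\Delta'$ the function $\re h$ is bounded below by a positive constant. A point $(\zeta,x'+iy')$ with $\zeta\in\Delta'$ lies on the disc with $y=y'/\re h(\zeta)$ and $x=x'+y\im h(\zeta)$. For small $\eta$, the union therefore contains $\Delta'\times\mathcal W$ and its edge. Put $\widetilde F=\lim F_\nu$.

Finally, $X_i\widetilde F$ is holomorphic on $A'\times\mathcal W$, and its distributional boundary value is $X_iF=0$. By the uniqueness theorem for boundary values \cite[Theorem 3.1.15]{H}, it vanishes.
\end{proof}

\subsection{The rank on a slice}
Call $c$ {\it good} if the slice $u=c$ in $V$ contains a parameter whose characteristic curve is not rational. Good values are dense. For good $c$, Lemmas \ref{L:Kr} and \ref{L:dich} show that $R$ meets the complex slice in a meager set.

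Fix a good $c$ and a point $(x_1,c)\in V$, and apply Lemma \ref{L:wedge}. The holomorphic forms
\begin{equation}\label{E:forms}
d\Phi_1,\dots,d\Phi_n,\ d\widetilde F
\end{equation}
on $\Delta'\times\mathcal W$ annihilate $K$ over $A'$. Their rank is therefore at most $d'=d-m$.

Suppose that it equals $d'$ somewhere. Then, for all $t$ in a nonempty open subset of $\mathcal W$, their common kernel is a meromorphic curve of $r$-dimensional spaces on $\Delta'$ that agrees with $K(\cdot,t)$ on $A'$. All these $t$ belong to $R$, which is impossible. So the forms \eqref{E:forms} have rank at most $d'-1$.

On the other hand, $\Lambda$ has $CR$-dimension one, so $d\Phi$ has rank $d-1$ on $A\times P$. Its restriction to a slice of codimension $m$ has rank at least $d'-1$. Hence this rank is exactly $d'-1$ on $A'\times\mathcal W$, and $d\widetilde F$ lies in the span of the $d\Phi_j$ there.

The kernel of $d\Phi$ within the slice has dimension
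$$l+1-(d'-1)=r+1=\rank N .$$
It therefore coincides with $N$. Thus each field $Y$ of a holomorphic frame of $N$ is tangent to the slice and satisfies $Y\widetilde F=0$ on $A'\times\mathcal W$.

Pass to boundary values and let $x_1$ vary. We get $Yu=0$ and $YF=0$ over $A'$ on every good real slice. By continuity in $c$, both equations hold on all slices. So $YF=0$ on $A'\times V$.

\subsection{End of the proof of Theorem 1}
Let $B_j\subset P_\R$ be the closed set where $\beta(\zeta_1,\cdot)$ vanishes to order at least $j$. We have shown that the distribution $YF$ on $A'\times P_\R$ is supported in $A'\times B_1$.

If $F$ is continuous and $YF$ is supported in a smooth hypersurface $\{s=0\}$, then $YF=0$. Indeed, let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$. A test function $\varphi$ may be replaced by $\varphi\,\chi(s/\tau)$. After integration by parts, the limit as $\tau\to0$ is a multiple of $\int\chi'=0$.

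Near a point of $B_j\setminus B_{j+1}$, the set $B_j$ lies in a smooth hypersurface, namely the zero set of a derivative of order $j-1$. By induction, $YF$ is supported in $A'\times B_j$ for every $j$. These sets have empty intersection, so $YF=0$ on $A'\times P_\R$. By Lemma \ref{L:eq}, $f$ is a $CR$-function. \hfill$\Box$

\section{Concluding remarks}

Theorem \ref{T:1} settles the local testing problem for regular real-analytic families in $CR$-dimension one, and Theorem \ref{T:4} settles it for regular hypersurfaces of complex lines in every dimension. For other families in higher $CR$-dimension, Theorem \ref{T:2} gives the exact answer for real-analytic functions at generic discs. For continuous functions we have proved only the sufficient condition of Theorem \ref{T:3}.

The global problem is not settled here for rational families. Such a family may test $CR$-functions as a whole, although its generic germs do not; the theorems of \cite{NR} and \cite{BTZ} are of this kind. One-parameter families with an envelope, as in the strip-problem, are not regular in our sense and are not covered. For regular real-analytic families in $CR$-dimension one, Theorem \ref{T:1} shows that the rational families are the only ones for which a global hypothesis is needed.

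\end{document}
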